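# Exact Loschmidt rate and critical times in the anomalous dynamical phase of the fully connected quantum Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fully connected Ising model when a transverse field $h$ is suddenly applied to $N$ spins polarized along their interaction axis. For every $h$ below the dynamical critical point $1/4$, we prove that the Loschmidt rate after the first revival has a thermodynamic limit, and we determine it exactly. It is fixed by the two complex roots of one equation in elliptic integrals. All but finitely many periods of the magnetization contain exactly one cusp, and a finite system locates a cusp to within $O(1/N)$. For weak fields, the first critical time is asymptotic to $1/(\mathrm e h^2)$. As $h\uparrow1/4$, the first critical time after the first revival is $-8\ln(1/4-h)+o(1)$.

## I. Introduction

A dynamical phase transition of the second kind is a non-analyticity in time of the Loschmidt rate [1]. In the fully connected Ising model, a quench from zero field to $h<1/4$ lies in the *anomalous* phase, where smooth peaks precede the first cusp [2,3].

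Sehrawat, Srivastava, and Sen [4] studied the first critical time by exact diagonalization. They fitted its converged values and finite-size exponents, and inferred a logarithmic divergence with system size at $h=1/4$.

The analytical treatments known to us are semiclassical. Obuchi, Suzuki, and Takahashi [5] continue complex trajectories from successive revivals and place a cusp where two branches exchange dominance. They describe the selection of branches as a heuristic, which assumes at most one transition per period. Other approaches use a geometric approximation [6], caustics with Poisson summation [7], or complex zeros of the amplitude [8,9]. To our knowledge, none proves which branches contribute or gives the laws of the anomalous critical time.

In Sec. II, we reduce the amplitude to one contour integral with a controlled exponential error. In Sec. III, we obtain from it the limiting rate, the finite-size shift of its cusps, and the critical time at both ends of the anomalous phase. Each subsection opens with its result. Section IV gives a summary and states what remains open. The appendices prove the contour representation.

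## II. Loschmidt amplitude as a contour integral

We take $N=2j$ even, $0<h<1/4$, and the normalization of [4],

$$H=-\frac{1}{2N}J_z^2-hJ_x .\tag{1}$$

Write the eigenvalues as $j(E_k-\frac14-h^2)$, and let $w_k$ be their weights in the initial state $|j\rangle_z$. Up to a phase, the amplitude and rate are

$$G_N(t)=\sum_k w_k\,\mathrm e^{-ijE_kt},\qquad r_N(t)=-\frac1N\ln|G_N(t)|^2 .\tag{2}$$

The classical ground energy is now $0$. The initial, separatrix, and maximal energies are

$$E_{\rm in}=h^2\;<\;E_s=(\tfrac12-h)^2\;<\;E_m=(\tfrac12+h)^2 .\tag{3}$$

With $q=\sqrt E$ and principal square roots, define

$$\begin{aligned}
T(E)&=\int_0^{2\pi}\frac{d\phi}{\sqrt{(\frac12+h\cos\phi)^2-E}},\\
a(E)&=\int_{-\infty}^{\infty}\frac{dx}{\sqrt{(\frac12+q\cosh x)^2-h^2}},\\
b(E)&=\int_{-\infty}^{\infty}\frac{dx}{\sqrt{(\frac12+h\cosh x)^2-E}},
\end{aligned}\tag{4}$$

and $I(E)=\int_{E_{\rm in}}^E(b-a)$. Appendix A collects their properties. In particular, $I$ is strictly convex on $(0,E_m)$ with minimum $I(E_{\rm in})=0$.

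The number $T_{\rm cl}=T(E_{\rm in})=8K(16h^2)$ is the known period of the magnetization [3,4], where $K$ is the complete elliptic integral as a function of the squared modulus. We call the times $nT_{\rm cl}$ revivals, and $\mathcal P_n=((n-1)T_{\rm cl},nT_{\rm cl})$ the $n$th period.

Let $\Omega=\mathbb C\setminus[0,\infty)$, with banks $E\pm i0$. Put

$$t_n(E)=\begin{cases}nT(E)+iI'(E),&\operatorname{Im}E>0,\\ (n-1)T(E)+iI'(E),&\operatorname{Im}E<0.\end{cases}\tag{5}$$

By (A1), both expressions equal $(n-\frac12)T+i\operatorname{Re}I'$ on the negative axis. Hence $t_n$ is analytic in $\Omega$. Define the action and its *height*,

$$\Phi(E)=i\int_{E_{\rm in}+i0}^{E}[t_n(E')-t]\,dE',\qquad F=\operatorname{Re}\Phi .\tag{6}$$

Let $\partial_1$ and $\partial_2$ differentiate with respect to $\operatorname{Re}E$ and $\operatorname{Im}E$. For real $t$,

$$\partial_1F=-\operatorname{Im}t_n,\qquad \partial_2F=t-\operatorname{Re}t_n,\qquad \partial_tF=\operatorname{Im}E .\tag{7}$$

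Thus $F=-I$ on both banks of $[0,E_s]$, and the saddles of $F$ are the roots of $t_n(E)=t$. Below, $\asymp$ means equality up to factors bounded above and below independently of $j$.

**Proposition 1.** *Fix $n\ge1$, $E_1\in(E_{\rm in},E_s)$, a small $\eta>0$, and a path $\gamma$ in $\Omega$ from $E_1+i\eta$ to $E_1-i\eta$. For bounded $t$,*

$$\mathrm e^{ijE_{\rm in}t}G_N(t)=\sqrt j\int_\gamma \mathcal A_j\,[1+O(1/j)]\,\mathrm e^{j\Phi}\,dE+O\!\left(\mathrm e^{-j[I(E_1)-C\eta-C_\gamma|\operatorname{Im}t|]}\right).\tag{8}$$

*The factors in front of $\mathrm e^{j\Phi}$ do not depend on $t$, and $C$ does not depend on $\eta$ or $\gamma$. On each compact subset of $\Omega$, $\mathcal A_j$ is analytic and $|\mathcal A_j|\asymp1$ for large $j$.*

The proof is in Appendices B and C.

Call $\gamma$ *good* if $F$ attains its maximum on $\gamma$ only at a simple root $E_*$, where $\gamma$ passes from one descending sector to the other, and if $F(E_*)>-I(E_1)+C\eta$. Laplace's method then gives $|G_N|\asymp\mathrm e^{jF(E_*)}$, that is,

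$$r_N(t)=-F(E_*)+O(1/N).\tag{9}$$

This holds uniformly for nearby $t$, because a good path can be adjusted to follow its root.

## III. Rate function and critical times in the quench dynamics

### A. Thermodynamic limit

Our main result is the following.

**Theorem 1.** *Let $0<h<1/4$ and $n\ge2$.*

*(a) For each $t\in\mathcal P_n$, the equation $t_n(E)=t$ has exactly two roots in $\Omega$, counted with multiplicity. Their heights agree at only finitely many times, which we call ties.*

*(b) Locally uniformly away from ties, $r_N(t)=r(t)+O(1/N)$, where*

$$r(t)=-\inf_\gamma\,\max_{E\in\gamma}F(E)\tag{10}$$

*and $\gamma$ joins $E_s+i0$ to $E_s-i0$ in the cut plane. The function $r$ is continuous. Between ties it is analytic and equals $-F$ at one of the roots. Near either end of $\mathcal P_n$, that root is the one which tends to $E_{\rm in}$.*

*(c) Suppose that*

$$(n-\tfrac12)\,T(0)\le(n-1)\,T_{\rm cl},\qquad T(0)=\frac{4\pi}{\sqrt{1-4h^2}} .\tag{11}$$

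*Then there is one root $E_\pm$ in each half-plane, and $r=\min\{-F(E_+),-F(E_-)\}$. The period contains exactly one critical time, at which the slope of $r$ jumps by $-\operatorname{Im}(E_+-E_-)<0$.*

A critical time is a point where $r$ is not analytic, and a cusp is one where its slope jumps. Since $T(0)<T_{\rm cl}$, condition (11) holds for all large $n$. We denote by $\tau(h)$ the earliest critical time after $T_{\rm cl}$.

*Proof.* **Step 1: counting the roots.** We follow the boundary of $\Omega$, with small detours around $0$, $E_s$, and $E_m$, and count the crossings of the ray $(t,\infty)$ by $t_n$.

At infinity $t_n\to0$, and near $0$ we have $\operatorname{Im}t_n\to-\infty$. On both banks of $(0,E_s)$, $\operatorname{Im}t_n=I'$ vanishes only at $E_{\rm in}$. There the upper bank has $t_n=nT_{\rm cl}>t$, which gives one crossing. The lower bank has $t_n=(n-1)T_{\rm cl}<t$, which gives none.

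For $E>E_s$, Eq. (A2) yields

$$\begin{aligned}\operatorname{Im}t_n(E+i0)&=(n+1)\operatorname{Re}b+(n-1)a>0,\\ \operatorname{Im}t_n(E-i0)&=-(n-2)\operatorname{Re}b-na<0 .\end{aligned}\tag{12}$$

These signs persist on the detours around $E_m$, by the remark after (A2). On the upper detour around $E_s$, $\operatorname{Im}t_n>0$. On the lower one, $\operatorname{Re}t_n\to+\infty$ while $\operatorname{Im}t_n$ turns from negative to positive. This gives a second crossing. Both crossings are counterclockwise, so the argument principle gives two roots.

**Step 2: ties.** The boundary values just listed show that a root can leave $\Omega$ only through $E_{\rm in}-i0$ at the left end of $\mathcal P_n$, or through $E_{\rm in}+i0$ at the right end. These boundary roots are simple and continue analytically across the banks. Since $I''>0$, they move into $\Omega$ as $t$ moves into $\mathcal P_n$. At each end, the other root therefore lies in $\Omega$.

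The roots collide at most once. Two collisions would produce a closed curve in the simply connected domain $\Omega$ on which $\operatorname{Im}t_n=0$, forcing $t_n$ to be constant.

The height difference is analytic in $t$, or in $\sqrt{|t-t_c|}$ on either side of a collision $t_c$. If it had infinitely many zeros, it would vanish on an interval reaching an end of $\mathcal P_n$. By (7), the roots would have equal imaginary parts there. At that end, the second root would then be a negative number with $\operatorname{Re}I'=0$ and $F=0$.

By Appendix A, $\operatorname{Re}I'$ has at most one zero on the negative axis. Moving left from the origin, $F$ decreases from $F(0)<0$ until that zero. This contradiction proves (a).

**Step 3: choosing the path.** We use an elementary mountain-pass lemma.

> **Lemma.** Take a closed rectangle around $0$, cut along the positive axis, and two opposite points on its banks. Let $U$ be the infimum of $\max F$ over paths joining them in the rectangle. Suppose that $U$ exceeds $F$ at both points and that no corner has height $U$. Suppose also that near each boundary point of height $U$, $F$ is strictly monotone parallel to the boundary. Then some joining path has $F<U$ except at one or more roots, where it changes descending sector.

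To prove it, note that near a point of height $U$ the set $\{F<U\}$ is dense in $\{F\le U\}$. It is also locally connected there, except at a root, where it consists of finitely many sectors. By compactness, the endpoints lie in one component of $\{F\le U\}$. By the definition of $U$, they lie in different components of $\{F<U\}$. They are therefore linked by a chain of components of $\{F<U\}$, with consecutive ones touching at a root. A shortest chain gives the path.

We apply the lemma with endpoints $E_s\pm i0$ in a large rectangle.

- We have $U<0$. On the banks of $[0,E_s]$, $F=-I$ vanishes only at $E_{\rm in}$, and by (7) it decreases when we move off either bank there.
- We have $U>-I(E_s)$, because $E_s-i0$ is a strict local minimum. Indeed, $F$ increases away from it along the bank by (12), and also downward because $\operatorname{Re}t_n\to+\infty$.
- Along the banks, $\partial_1F\ne0$ away from $E_{\rm in}$ and $E_s$, which do not have height $U$. Near the origin, $\partial_1F>0$.
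- For a wide rectangle, $\partial_2F\ge t/2$ on the vertical sides. By (12) and (A1), the right end of the lower bank has $F>0$, while that of the upper bank has $F<-I(E_s)$.
- If the rectangle is also tall enough, $F>0$ on its top and $F<-I(E_s)$ on its bottom.

The resulting path can be pushed off the banks, and its ends moved to $E_1\pm i\eta$ with $E_1$ close to $E_s$. Away from ties it is good, so (9) gives $r_N=-U+O(1/N)$.

By (7), $U$ is Lipschitz in $t$. It is therefore the same for all large rectangles, and equals the infimum in (10). By continuity, the selected root can change only at a tie.

For $t$ just below $nT_{\rm cl}$, there is a good path that follows the banks except near $E_{\rm in}$. Above the cut it passes horizontally through the nearby root, and below the cut it makes a fixed downward detour. The left end is treated in the same way. This proves (b).

It also shows that $r$ is analytic across a revival $mT_{\rm cl}$ with $m\ge2$, since one analytic root of $mT+iI'=t$ serves on both sides.

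**Step 4: a single cusp.** Under (11), $\operatorname{Re}t_n<(n-\frac12)T(0)<t$ on the negative axis, so no root crosses it. By Step 2, there is then one root in each half-plane.

By (7), $F(E_-)$ decreases strictly from $0$ and $F(E_+)$ increases strictly to $0$. They cross exactly once, and (b) selects $E_-$ before the crossing and $E_+$ after it. ∎

### B. Finite-size critical times

Reference [4] identifies a finite-size critical time as the point where the slope of $r_N$ changes fastest. Its displacement obeys the following bound.

**Theorem 2.** *Let $t_*>T_{\rm cl}$ be a cusp of $r$. In a fixed small neighborhood of $t_*$, every maximizer of $|\ddot r_N|$ is $t_*+O(1/N)$. Also, $G_N$ has a complex zero at distance $O(1/N)$ from $t_*$.*

*Proof.* At $t_*$, the roots $E^{(1)},E^{(2)}$ are tied and have different imaginary parts. The path of the lemma passes through both, since otherwise it would be good and $r$ would be analytic.

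Split the path between the roots. For complex $t$ near $t_*$, Eq. (8) gives

$$\mathrm e^{ijE_{\rm in}t}G_N=A_1\mathrm e^{j\Phi^{(1)}}+A_2\mathrm e^{j\Phi^{(2)}} .\tag{13}$$

Here $\Phi^{(1,2)}$ are the saddle values, and $A_{1,2}$ are analytic in $t$ with $|A_{1,2}|\asymp1$. Their logarithms therefore have bounded derivatives.

Put $\Delta=\Phi^{(2)}-\Phi^{(1)}$, so that $\operatorname{Re}\Delta(t_*)=0$ and $\operatorname{Re}\dot\Delta(t_*)\ne0$. The zeros of $G_N$ solve $j\Delta+\ln(A_2/A_1)\in i\pi(2\mathbb Z+1)$. One solution lies within $O(1/j)$ of $t_*$.

For real $t$ with $j|t-t_*|$ above a large constant, (13) gives

$$\dot r_N=\dot r+O\big(j^{-1}+\mathrm e^{-cj|t-t_*|}\big),\qquad \ddot r_N=O\big(1+j\,\mathrm e^{-cj|t-t_*|}\big).$$

The first estimate forces $|\ddot r_N|\ge c'j$ somewhere within $O(1/j)$ of $t_*$, counting a real zero of $G_N$ as $|\ddot r_N|=\infty$. The second excludes such values farther away. ∎

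Thus power laws $j^{-c}$ with $c<1$, such as those fitted in [4], cannot be asymptotic at a cusp. At $h=0.245$, for example, $\frac32T(0)\approx21.6<T_{\rm cl}\approx24.2$. The second period then contains exactly one cusp, and its finite-size position converges with error $O(1/N)$. Its logarithmic growth with $j$ at that field [4] is therefore transient.

### C. Weak quenches

The smooth peaks that precede the first cusp grow in number as $h$ decreases [3,4]. The next result shows that there are asymptotically $1/(4\pi\mathrm e h^2)$ of these periods.

**Theorem 3.** *We have*

$$\lim_{h\to0}h^2\tau(h)=\frac1{\mathrm e}.\tag{14}$$

*For small $h$, the limit $r$ also exists in $\mathcal P_1$ and is analytic on $(0,\tau)$. Hence $\tau$ is the first critical time overall.*

*Proof.* Put

$$E=h^2\kappa,\qquad \lambda=4\pi nh^2,\qquad t=(n-\tfrac12)T_{\rm cl}+2\theta .$$

The range of $\theta$ tends to $(-\pi,\pi)$, and $h^2t=\lambda+O(h^2)$. For bounded $\lambda$ and $\kappa=\kappa_1+i\kappa_2$, Eq. (A4) gives

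$$t_n-t=2[\vartheta(\kappa)-\theta]+O\big(h^2(1+|\ln\kappa|)\big),\qquad \vartheta=\lambda(\kappa-1)+i\ln(-\kappa).\tag{15}$$

Accordingly $F/h^2\to F_0$, where

$$F_0=\operatorname{Re}\left\{2[\kappa-1-\kappa\ln(-\kappa)-i\theta\kappa]+i\lambda(\kappa-1)^2\right\}.$$

The limiting roots lie on the curve $\mathcal L$ given by $\ln|\kappa|+\lambda\kappa_2=0$. The only critical point of $\vartheta$ is $-i/\lambda$, and it lies on $\mathcal L$ exactly when $\lambda=1/\mathrm e$. This is the branch point of Lambert's function.

**Case 1: $0\le\lambda\le1/\mathrm e-\epsilon$, with any $n\ge1$.** Apply the lemma in the rectangle $|\kappa_1|\le X$, $|\kappa_2|\le\mathrm e$, with endpoints $X\pm i0$. On its horizontal sides,

$$\partial F_0/\partial\kappa_1=-2(\ln|\kappa|+\lambda\kappa_2)\le-2(1-\lambda\mathrm e)<0 .$$

For large $X$, we have $F_0>1$ on the left side and $F_0<-6$ on the right side.

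Every joining path meets the nonpositive real axis, where $F_0(-\rho)=2(\rho\ln\rho-\rho-1)\ge-4$. Hence $U>-5h^2$ for small $h$, and $U<0$ as in Step 3. All hypotheses of the lemma hold.

Inside the rectangle, $\mathcal L$ is one oval around the origin. Along it, $\vartheta$ increases strictly from $-\pi$ at $1-i0$ to $\pi$ at $1+i0$. Rouché's theorem, applied also across the banks, shows that the rectangle contains at most one root of $t_n=t$, counted with multiplicity. This is uniform in $\lambda$ and $\theta$.

The path of the lemma is therefore good throughout the period. So $r$ exists and is analytic in these periods, and it joins analytically at the revivals as before.

**Case 2: $\lambda$ tends to a fixed value above $1/\mathrm e$.** Now $\mathrm e^{\lambda|\kappa_2|}>|\kappa_2|$ for all $\kappa_2$. The branch of $\mathcal L$ that leaves $1-i0$ is

$$\kappa_1=\sqrt{\mathrm e^{2\lambda|\kappa_2|}-\kappa_2^2},\qquad \kappa_2<0 .$$

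It contains no critical point, and $\vartheta$ increases along it from $-\pi$ to $\infty$.

For small $h$, the root that starts at $E_{\rm in}-i0$ thus remains simple and does not end at $E_{\rm in}+i0$. By Theorem 1(b), $r$ follows different roots near the two ends of $\mathcal P_n$. If $r$ were analytic, their heights would coincide on an interval, contrary to Theorem 1(a). So this period contains a critical time. This is the mechanism proposed in [5].

The two cases give (14). ∎

For comparison, $1/(\mathrm eh^2)\approx147$ and $41$ at $h=0.05$ and $0.095$. The values extrapolated in [4] are $167$ and $41.4$.

### D. Approach to the dynamical critical point

Put $\delta=\frac14-h=E_s-E_{\rm in}$. Here we obtain the logarithmic divergence of each critical time, including its constant term.

**Theorem 4.** *For small $\delta$, every period $n\ge2$ contains exactly one critical time $\tau_n$. For fixed $n$, as $\delta\to0$,*

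$$\tau_n=4n\ln\frac1\delta+o(1),\qquad r(\tau_n)=16\,\delta^2\,[1+o(1)].\tag{16}$$

*In particular, $\tau(h)=-8\ln\delta+o(1)=2T_{\rm cl}-8\ln2+o(1)$.*

*Proof.* Since $T_{\rm cl}$ diverges and $T(0)$ does not, (11) holds for every $n\ge2$.

Write $\zeta=E_s-E$. For $\delta^3\le|\zeta|\le C\delta$ and $\operatorname{Re}\zeta\ge0$, Eqs. (A5) and (A6) give

$$T=4\ln(2/\zeta)+o(1),\qquad I'=O(\delta),\qquad I=16(\zeta-\delta)^2+o(\delta^2).$$

Cauchy's formula gives $T'=[4+o(1)]/\zeta$ in the interior of this region.

Take $t=4n\ln(1/\delta)+\xi$ with $|\xi|\le1$. By Rouché's theorem, the equations $mT+iI'=t$ with $m=n$ and $m=n-1$ have roots

$$\zeta_+=2\delta\,\mathrm e^{-\xi/4n}[1+o(1)],\qquad \zeta_-=2\mathrm e^{-t/4(n-1)}[1+o(1)]=o(\delta).$$

The imaginary part of the equation is $m\operatorname{Im}T=-\operatorname{Re}I'$. It places these roots in the upper and lower half-planes, respectively, so they are $E_\pm$. It also gives $\operatorname{Im}E_\pm=O(\delta|\zeta_\pm|)$.

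Integrating $\partial_2F$ from the bank to a root, we find $F(E_\pm)=-I(\operatorname{Re}E_\pm)+O(\delta^2|\zeta_\pm|)$. Therefore

$$-F(E_+)=16\delta^2(2\mathrm e^{-\xi/4n}-1)^2+o(\delta^2),\qquad -F(E_-)=16\delta^2+o(\delta^2).$$

The unique crossing of Theorem 1(c) occurs at $\xi=o(1)$. Finally, $T_{\rm cl}=4\ln(2/\delta)+o(1)$. ∎

At $h=0.2$, the leading expressions give $2T_{\rm cl}-8\ln2\approx26.4$ and $16\delta^2=0.040$. The fits in [4] give $26.2$–$26.8$ and $0.041$.

## IV. Summary

We have determined the limiting Loschmidt rate after the first revival throughout the anomalous phase. Exactly two complex saddles compete in each period, and (10) selects between them. Every sufficiently late period has one cusp, which a finite system locates to within $O(1/N)$. The critical time $\tau$ diverges at both ends of the phase, as $1/(\mathrm eh^2)$ and as $-8\ln(\frac14-h)$.

We have treated the first period only for small $h$. For the remaining fields, identifying $\tau$ with the very first critical time relies on the numerically observed smoothness of the first peak [3,4]. We have not excluded several critical times in a period that violates (11). Fields $h\ge1/4$, including the dependence on $N$ exactly at $h=1/4$, are outside our results.

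## Appendix A: The elliptic integrals

The functions $T$, $a$, and $b$ are analytic off $[E_s,\infty)$, $(-\infty,0]$, and $[E_m,\infty)$, respectively. They have positive real parts and at most logarithmic singularities, and they tend to zero uniformly at infinity. The sign of $\operatorname{Im}T$ is that of $\operatorname{Im}E$, and Fatou's lemma gives $\operatorname{Re}T\to\infty$ as $E\to E_s$.

On the real intervals, $T$ and $b$ increase and $a$ decreases. The exchange $h\leftrightarrow q$ swaps $a$ and $b$, so $I'(E_{\rm in})=0$.

Let $v=\frac12+h\cos\phi$. We use the elementary integrals

$$\frac1{\sqrt{A^2-h^2}}=\int_0^{2\pi}\frac{d\phi/2\pi}{A+h\cos\phi},$$

$$\int_{-\infty}^\infty\frac{dx}{v+q\cosh x}=\frac{2}{\sqrt{v^2-E}}\ln\frac{v+\sqrt{v^2-E}}{q}=\int_{-\infty}^0\frac{d\epsilon}{(E-\epsilon)\sqrt{v^2-\epsilon}} .$$

They give

$$a(E)=\frac1{2\pi}\int_{-\infty}^0\frac{T(\epsilon)\,d\epsilon}{E-\epsilon}.\tag{A1}$$

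They also give

$$\operatorname{Re}a(-p^2)=\frac1\pi\int_0^{2\pi}\frac{\operatorname{arsinh}(v/p)}{\sqrt{v^2+p^2}}\,d\phi .$$

After multiplication by $\sqrt{p^2+E_m}$, this integrand decreases with $p$, while that of $b(-p^2)$ increases. So $\operatorname{Re}I'$ has at most one zero on the negative axis.

For $E>E_s$, let $u_1<u_2<u_3\le u_4$ be the roots of $P(u)=(u^2-1)[(\frac12+hu)^2-E]$. Substitute $u=\cos\phi$ in $T$, $u=\cosh x$ in $b$, and $u=-(\frac12+q\cosh x)/h$ in $a$. Then $\operatorname{Im}T(E+i0)$, $\operatorname{Re}b$, and $a$ are twice the integrals of $|P|^{-1/2}$ over $(u_2,u_3)$, $(u_4,\infty)$, and $(-\infty,u_1)$, respectively. Cauchy's theorem in the upper half-plane yields

$$\operatorname{Im}T(E+i0)=a+\operatorname{Re}b .\tag{A2}$$

By reflection, $T\mp i(a+b)$, taken above and below the axis, form one analytic function that is real on $(E_s,\infty)$. Its singularity at $E_m$ is at most logarithmic, hence removable.

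The Laplace transform of the Bessel function $I_0$ gives, in the ranges needed in Sec. III,

$$\begin{aligned}T&=2\pi\int_0^\infty\mathrm e^{-u/2}I_0(hu)I_0(qu)\,du,\\ I'&=2\int_0^\infty\mathrm e^{-u/2}\,[K_0(hu)I_0(qu)-I_0(hu)K_0(qu)]\,du .\end{aligned}\tag{A3}$$

For $E=O(h^2)$, the series of $I_0$ and $K_0$ imply

$$T=4\pi[1+2(h^2+E)]+O(h^4),\qquad I'=\frac{T}{2\pi}\ln\frac E{h^2}+O(h^2).\tag{A4}$$

The Wronskian $K_0I_1+I_0K_1=1/z$, at argument $z$, gives

$$I''(E_{\rm in})=2/h^2 .\tag{A5}$$

Finally, the standard reduction [14] gives

$$T=\frac8z\,K\!\left(\frac{16hq}{z^2}\right),\qquad z^2=1-4(h-q)^2 .\tag{A6}$$

In the regime of Sec. III D, $z=1+O(\delta^2)$ and $1-16hq/z^2=8\zeta[1+O(\delta)]$. There we use $K(m)=\frac12\ln[16/(1-m)]+o(1)$.

## Appendix B: Exact spectral weights

The mapping of a large spin to a Whittaker–Hill equation is known [10], as is the closure of that equation's gaps [11]. Using recessive solutions as spectral determinants is standard in exact WKB analysis [12]. Here we use these ideas to express the weights $w_k$ through entire functions of the energy.

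A rotation about $z$ reverses $h$ without changing $G_N$. After this rotation, represent $|m\rangle_z$ by $\binom N{j+m}^{1/2}\mathrm e^{mx}$, so that $J_z=\partial_x$ and $J_\pm=\mathrm e^{\pm x}(j\mp\partial_x)$. If $\psi=\sum_{|m|\le j}\psi_m\mathrm e^{mx}$ is an eigenvector, then $f=\mathrm e^{Nh\cosh x}\psi$ solves

$$f''=N^2(V-E)f,\qquad V=(\tfrac12+h\cosh x)^2+\frac hN\cosh x .\tag{B1}$$

**The circle $x=i\phi$.** Let a dot denote $N^{-1}\partial_\phi$. Let $c$ and $s$ be the solutions with $c=\dot s=1$ and $\dot c=s=0$ at $\phi=0$. Without arguments, these symbols denote values at $\phi=\pi$, so $c\dot s-\dot cs=1$.

The even and odd periodic eigenvalues are the zeros of $\dot c$ and $s$, respectively. They are simple, real, and below $V(0)$.

An even $\psi$ has at most $j$ zeros for $0<\phi<\pi$, and an odd one has at most $j-1$. By Sturm's theorem, the spin levels are therefore the top $j+1$ even and the top $j$ odd periodic eigenvalues. Denote their characteristic polynomials by $p_e$ and $p_o$.

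**Recessive solutions.** In the variable $\mathrm e^x$, Eq. (B1) has an irregular singularity of rank one at infinity. By [13, Ch. 7], it has solutions, entire in $E$, such that as $\operatorname{Re}x\to\infty$,

$$\begin{aligned}y&\sim\mathrm e^{-Nh\cosh x-(j+1)x},&&|\operatorname{Im}x|<3\pi/2,\\ y_+&\sim\mathrm e^{Nh\cosh x+jx},&&|\operatorname{Im}x-\pi|<3\pi/2 .\end{aligned}$$

Their Wronskian is a nonzero constant.

Put $Y_0=y(0)$ and $Y_1=-y'(0)/N$. Their zeros are half-line eigenvalues, so they are real and above $V(0)$.

These entire functions have order at most $1/2$, as do $c,s,\dot c,\dot s$. For $Y_{0,1}$, apply the Volterra equation beyond $x=\frac12\ln|E|$ and Grönwall's inequality before it. This gives $\ln|Y_{0,1}|\le C_N|E|^{1/2}\ln|E|$ for large $|E|$.

Since $y(i\phi)=Y_0c(\phi)-iY_1s(\phi)$, the Wronskian of $y(x)$ and $y(x-2\pi i)$ is a constant multiple of

$$D=Y_0^2\,c\dot c+Y_1^2\,s\dot s .\tag{B2}$$

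These two solutions have the same leading behavior on $\operatorname{Im}x=\pi$. Their difference is thus recessive there, and

$$y(x)-y(x-2\pi i)=\text{const}\cdot D\,y_+(x).\tag{B3}$$

**Factorization.** Evaluating (B3) and its derivative at $x=i\pi$ shows that $D$ divides $Y_1s$ and $Y_0\dot c$. At a zero of $D$, the solution $y$ is periodic, so $E<V(0)$ and $Y_0Y_1\ne0$. Hence $D$ divides $s$ and $\dot c$.

No spin level is a zero of $D$. Otherwise $fy$ would be periodic and $O(\mathrm e^{-x})$, and shifting the contour would give $\int_{-\pi}^\pi fy\,d\phi=0$. But this integral is a nonzero multiple of $Y_0\int c^2$ or of $Y_1\int s^2$.

Conversely, let $f$ be a periodic eigenfunction of definite parity, with $D\ne0$. Its Wronskians with $y(x)$ and $y(x-2\pi i)$ agree, so (B3) gives $f\propto y_+$. Then $\mathrm e^{-Nh\cosh x}f$ is periodic and $O(\mathrm e^{j|\operatorname{Re}x|})$. By Liouville's theorem, it is a spin eigenvector.

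Hadamard's theorem now gives nonzero constants $C_{e,o}$ with

$$\dot c=C_e\,p_eD,\qquad s=C_o\,p_oD .\tag{B4}$$

**Weights.** The Hamiltonian is tridiagonal, so its resolvent between $|j\rangle_z$ and $|-j\rangle_z$ is a constant divided by $p_ep_o$. By (B2) and (B4), this equals

$$\mathcal C\,\frac{D^2}{\dot cs}=\mathcal CD\left[Y_1^2\frac{\dot s}{\dot c}+Y_0^2\frac cs\right]$$

for a constant $\mathcal C$. Its residues are $w_k$ at even levels and $-w_k$ at odd levels. Therefore the $w_k$ are the residues of

$$M=\mathcal CD\left[Y_1^2\frac{\dot s}{\dot c}-Y_0^2\frac cs\right],\tag{B5}$$

which has no other poles. The Lagrange identity gives, for even and odd levels respectively,

$$w_k=\frac{\mathcal CDY_1^2}{N\int_0^\pi c(\phi)^2d\phi},\qquad w_k=\frac{\mathcal CDY_0^2}{N\int_0^\pi s(\phi)^2d\phi}.\tag{B6}$$

Finally, set

$$P_\pm=Y_0\dot c\pm iY_1\dot s,\qquad Q_\pm=Y_0c\pm iY_1s,\qquad W=DY_0Y_1,\qquad \beta=\frac D{Y_0Y_1},$$

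$$R_e=-\frac{P_-}{P_+},\qquad R_o=\frac{Q_-}{Q_+},\qquad \sigma_+=\frac{iY_0Y_1}{P_+Q_+},\qquad \sigma_-=\frac{iP_-Q_-}{Y_0Y_1}.$$

Using $P_\mp Q_\pm=D\mp iY_0Y_1$, direct substitution gives

$$R_{e,o}=\sigma_+(1\pm i\beta),\qquad \sigma_-=\sigma_+(1+\beta^2),\tag{B7}$$

$$M=-2i\,\mathcal CW\left[\frac1{1-R_e}+\frac1{1-R_o}-1\right].\tag{B8}$$

## Appendix C: Proof of Proposition 1

**Estimates without turning points.** Let $E$ lie in a compact subset of $\mathbb C\setminus[E_s,\infty)$. Put

$$k(\phi)=\sqrt{V(i\phi)-E},\qquad \alpha=N\int_0^\pi k\,d\phi .$$

On the positive $x$ axis, $\operatorname{Re}\sqrt{V-E}>0$. On the circle, $k\ne0$ and $\operatorname{Im}k$ has constant sign.

The Liouville–Green theorem [13, Ch. 6] therefore applies on both paths. It gives two exact solutions with the leading WKB forms and relative errors $O(1/N)$. We obtain $Y_1/Y_0=k(0)[1+O(1/N)]$ and

$$\ln\left|\frac{Y_{0,1}(E)}{Y_{0,1}(E_{\rm in})}\right|=-\frac j2\operatorname{Re}\int_{E_{\rm in}}^Eb+O(1),\tag{C1}$$

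$$\begin{aligned}P_\pm&=\pm iY_0\sqrt{k(0)k(\pi)}\,\big[\mathrm e^{\pm i\alpha}+O(\mathrm e^{|\operatorname{Im}\alpha|}/N)\big],\\ Q_\pm&=Y_0\sqrt{k(0)/k(\pi)}\,\big[\mathrm e^{\pm i\alpha}+O(\mathrm e^{|\operatorname{Im}\alpha|}/N)\big].\end{aligned}\tag{C2}$$

Also, $-2\partial_E\alpha=jT+O(1)$.

In the strip $|\operatorname{Im}E|\le1/j$, all of $R_{e,o}$ and $\sigma_\pm$ equal $\mathrm e^{-2i\alpha}[1+O(1/N)]$. By (B7), $\beta=O(1/N)$ there. For $|\operatorname{Im}E|\ge1/j$, the quantities $|1-R_{e,o}|$ are bounded away from zero.

**The function $D$.** For real $\epsilon\le E_1$, the modified Prüfer angle differs from $\alpha(\epsilon)$ by at most $\frac12\int|\partial_\phi k/k|\,d\phi=O(1)$, uniformly. Thus $\dot c$ has $\alpha(\epsilon)/\pi+O(1)$ zeros above $\epsilon$, and $\alpha(0)/\pi=j+O(1)$.

Removing the $j+1$ spin levels, we see that $D$ has no zeros above $C/j$. For $\epsilon<0$, it has $\frac j{2\pi}\int_\epsilon^0T+O(1)$ zeros above $\epsilon$. Summation by parts in its Hadamard product, together with (A1), yields

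$$\ln\left|\frac{D(E)}{D(E_{\rm in})}\right|=j\operatorname{Re}\int_{E_{\rm in}}^Ea+O(1+|\ln d|).\tag{C3}$$

Here $d$ is the distance from $E$ to $(-\infty,0]$, and either $|\operatorname{Im}E|\ge1/j$ or $d$ is bounded below.

**Normalization and tail.** On compact subsets of $(0,E_s)$, Eqs. (B6) and (C1)–(C3) give

$$w_k\asymp|\mathcal CW(E_{\rm in})|\,\mathrm e^{-jI(E_k)}/N,$$

with level spacing $\asymp1/j$ in each parity.

At every level, the integrals in (B6) are at least a constant times $1/N$, by the initial conditions. Moreover, $|D|Y_{0,1}^2$ is log-concave across the spin spectrum, because its zeros are real and lie outside that interval.

Consequently $\sum w_k=1$ implies $|\mathcal CW(E_{\rm in})|\asymp\sqrt j$. The levels above $E_1$ have total weight $O(\varepsilon_j)$, where $\varepsilon_j=j^C\mathrm e^{-jI(E_1)}$.

The other bound we need is

$$|\mathcal CW\beta|=|\mathcal C||D|^2=O(\varepsilon_j)\qquad(|\operatorname{Im}E|\le1/j,\ -X\le\operatorname{Re}E\le E_1),\tag{C4}$$

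for any fixed $X$. Since $\operatorname{Re}a>0$, Eq. (C3) gives $|D|\le j^C|D(E_1)|$ on the edges of this strip. The same bound holds inside, because $D$ has only real zeros. At $E_1$ itself, (C4) follows from $\beta=O(1/N)$.

**A thin contour.** Integrate $M\mathrm e^{-ijEt}/2\pi i$ around the rectangle in (C4). Shift its vertical sides by $O(1/j)$ so that $\mathrm e^{-2i\alpha}=-1$ at their midpoints. Then $|1-R_{e,o}|$ are bounded below on the whole contour.

For real $t$, the integral equals $G_N+O(\varepsilon_j)$. In (B8), we make three replacements.

1. Replace $R_o$ by $R_e$. This costs $O(\varepsilon_j)$, by (B7) and (C4).
2. Drop the constant and replace $1/(1-R_e)$ by $R_e^n/(1-R_e)$. This costs nothing, since the difference is analytic inside the rectangle.
3. Remove the right side, and replace $WR_e^n/(1-R_e)$ by

$$g=\begin{cases}\dfrac{W\sigma_+^n}{1-R_e}=\dfrac{Y_1P_+\sigma_+^n}{2C_ep_e},&\operatorname{Im}E\ge1/j,\\[2ex] \dfrac{WR_e\,\sigma_-^{n-1}}{1-R_e}=-\dfrac{Y_1P_-\sigma_-^{n-1}}{2C_ep_e},&\operatorname{Im}E<1/j.\end{cases}\tag{C5}$$

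The third replacement again costs $O(\varepsilon_j)$. We have shown that

$$G_N=-\frac{2\mathcal C}\pi\int g\,\mathrm e^{-ijEt}\,dE+O(\varepsilon_j).$$

By (C2), each expression in (C5) is analytic in the region through which we now deform the contour to $\gamma$. The jump across $\operatorname{Im}E=1/j$, to the left of $E_1$, is $O(|W\beta|)$. By (C4), crossing that line costs only $O(\varepsilon_j)$.

The vertical segments ending at $E_1\pm i\eta$ contribute $O(\mathrm e^{-j[I(E_1)-C\eta]})$. For complex $t$, all errors gain at most a factor $\mathrm e^{jC_\gamma|\operatorname{Im}t|}$.

**The integrand.** By (C2), both lines of (C5) equal $\hat g\,[1+O(1/N)]$ with the same function

$$\hat g=\frac{iY_0Y_1\sqrt{k(0)k(\pi)}}{2C_ep_e}\,\mathrm e^{-i(2n-1)\alpha}.$$

For large $j$, it is analytic and nonzero on each compact subset of $\Omega$.

For $\operatorname{Im}E\ge1/j$ we have $|\hat g|\asymp|W\mathrm e^{-2in\alpha}|$. For $\operatorname{Im}E\le-1/j$, the same holds with $n-1$ in place of $n$. Hence, by (C1) and (C3), the harmonic function

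$$\chi=\ln|\mathcal C\hat g|-\tfrac12\ln j-jF\big|_{t=0}$$

is $O(1+|\ln|\operatorname{Im}E||)$ for $|\operatorname{Im}E|\ge1/j$. Its gradient is $O(j)$, so this bound also holds in the remaining strip.

The logarithm is integrable, so the mean-value property makes $\chi$ bounded on compact subsets of $\Omega$. Setting

$$\mathcal A_j=-\frac{2\mathcal C}{\pi\sqrt j}\,\hat g\,\mathrm e^{-j\Phi|_{t=0}}$$

proves (8). ∎
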